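\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\rKh}{\widetilde{\mathrm{Kh}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}

\title{Elliptic curves and the odd Khovanov homology of 2-knots}
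\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof that the odd Khovanov invariant of a 2-knot counts the $\mathrm{spin}^c$ structures on its branched double cover. This was conjectured by Migdail and Wehrli and proved by Spyropoulos, Vidyarthi and Zhang using gauge theory. We use instead the cohomology of a line bundle on a power of an elliptic curve. The argument takes place in a single cube of resolutions, and no Reidemeister map has to be computed.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology \cite{Kho} assigns maps to link cobordisms, and hence numbers to knotted surfaces. Rasmussen \cite{Ras} and Tanaka \cite{Tan} showed that these numbers do not detect knotting. Their method was to pass to a deformation of Lee's type \cite{Lee}, in which the maps can be computed.

Odd Khovanov homology, due to Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS}, behaves differently. Its cobordism maps were proposed by Putyra \cite{Put}, and Migdail and Wehrli showed that they are well defined.

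\begin{theorem}[\cite{MW24}, Corollary 1]\label{thm:MW}
Up to sign, the map on odd Khovanov homology induced by a smooth oriented link cobordism in $\R^3\times I$ depends only on its isotopy class rel boundary.
\end{theorem}

We recall what we need of the construction. To a closed 1-manifold $\gamma$ in the plane one assigns $\Lambda^*V(\gamma)$, where $V(\gamma)=H_0(\gamma;\Z)$. The summand $\Lambda^k$ has quantum degree $\operatorname{rank}V(\gamma)-2k$. There are four elementary maps. A birth acts by inclusion, and the death of a circle by contraction with its dual. A merge of circles $c_1,c_2$ acts by the quotient by $c_1-c_2$. A split into $c_1,c_2$ acts by $x\mapsto(c_1-c_2)\wedge\tilde x$, where $\tilde x$ is any lift of $x$.

The complex $\mathcal C(D)$ of a diagram $D$ is obtained by applying these rules to the cube of resolutions. Each crossing carries an arrow. In the 0-resolution this is an oriented chord joining the two strands. In the 1-resolution it is turned by a right angle, and it points from $c_1$ to $c_2$ when there is a split. The edges of the cube are multiplied by a \emph{sign assignment}, which makes every square face anticommute.

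One more condition is imposed on the \emph{ladybug} faces, whose two chords have alternating endpoints on one circle. These are the only faces on which the composites vanish. Up to orientation-preserving homeomorphisms of $S^2$ there are two ladybug configurations, X and Y, and reversing a chord exchanges them. The product of the four signs must be $+1$ on all faces of one configuration and $-1$ on all faces of the other. The two possible conventions are the \emph{types} of sign assignment. Up to natural isomorphism, the theory does not depend on the arrows, the sign assignment or its type \cite[Section 3 and Theorem 2]{MW24}.

A cobordism is presented by a movie, and its map is the composite of the following ones \cite{Put,MW24}.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} A birth or death in a crossingless diagram acts, up to sign, as above.
\item\label{K2} A Reidemeister move or planar isotopy acts by a bigraded homotopy equivalence. This map, its inverse and the homotopies have as entries linear combinations of composites of elementary maps.
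\item\label{K3} Let $D_0$ and $D_1$ be the two resolutions of one crossing of $D$. The saddle $D_0\to D_1$ acts by the part of the differential of $\mathcal C(D)$ which changes that crossing, so that $\mathcal C(D)$ is its mapping cone. An oriented saddle has bidegree $(0,-1)$.
\end{enumerate}

Replacing $V(\gamma)$ by $V_\circ(\gamma)=\widetilde H_0(\gamma;\Z)$ gives the \emph{reduced} subcomplex $\widetilde{\mathcal C}(D)$, with homology $\rKh(D)$. All four elementary maps preserve $\Lambda^*V_\circ$, so \ref{K1}--\ref{K3} also hold for the reduced complexes. If $\cU_{m+1}$ is a crossingless diagram with $m+1$ circles, then $\rKh(\cU_{m+1})=\Lambda^*\Z^m$, in homological degree $0$.

\subsection{Statement of results}

Let $\xi\subset S^4$ be a smooth 2-knot. Deleting a small ball around a point of $\xi$ leaves a disk $\xi^*$, which we regard as a cobordism $\emptyset\to\cU_1$ in $\R^3\times I$. For degree reasons $\Kh(\xi^*)(1)=\pm n(\xi)\cdot1$ for an integer $n(\xi)\ge0$. Write $\Sigma(\xi)$ for the double cover of $S^4$ branched along $\xi$.

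\begin{theorem}[\cite{SVZ}, Theorem 1.2]\label{thm:main}
Every smooth 2-knot $\xi$ satisfies $n(\xi)=|H_1(\Sigma(\xi);\Z)|$. This is also the number of $\mathrm{spin}^c$ structures on $\Sigma(\xi)$.
\end{theorem}

The statement is Conjecture 1 of \cite{MW24}. Spyropoulos, Vidyarthi and Zhang \cite{SVZ} proved it with Daemi's spectral sequence from odd Khovanov homology to plane Floer homology \cite{Dae}. Most of their work goes into showing that this spectral sequence is compatible with the Reidemeister maps. Migdail and Wehrli \cite{MW26} have since given a combinatorial proof for ribbon 2-knots, based on a module structure defined through colorings.

We prove the general case without gauge theory and without any result of \cite{SVZ} or \cite{Dae}. From \cite{SVZ} we keep the idea of computing $n(\xi)$ through a spectral sequence that collapses for unlinks. Two things are new. First, we gather all the saddles of $\xi^*$ between two diagrams of unlinks, after which the Reidemeister maps matter only in that they are isomorphisms. The spectral sequence therefore need not be a link invariant. Second, we build such a spectral sequence by tensoring together copies of two exact sequences of sheaves on an elliptic curve. Its limit depends only on the Goeritz form, so the final computation is linear algebra.

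\subsection{Outline of proof}\label{ss:outline}

By a \emph{lattice} we mean a finitely generated free abelian group $N$ with a symmetric bilinear form $G$, which may be degenerate. The form gives a map $N\to N^*$.

Let $D$ be a connected diagram with a checkerboard coloring. Its Tait graph $\Gamma$ has a vertex for each black region and an edge, oriented arbitrarily, for each crossing. Put $\eta(e)=+1$ if the 0-resolution of $e$ joins the two black corners, and $\eta(e)=-1$ if the 1-resolution does. Let $N$ be the group of integer functions on the vertices modulo constants. Then $N^*$ is the group of 0-chains with coefficient sum zero, and it contains $\ell_e=\partial e$. The \emph{Goeritz lattice} of $D$ is $N$ with the form
\[
G=\sum_e\eta(e)\,\ell_e\otimes\ell_e .
\]

A \emph{banded diagram} is a diagram $D_-$ with a set $B$ of disjoint flat bands lying in its regions. Surgery on the bands gives a diagram $D_+$, and the saddles compose to a map $\Phi_B\colon\rKh(D_-)\to\rKh(D_+)$. We call $(D_-,B)$ \emph{admissible} if $D_-$ and $D_+$ are connected and every band lies in a white region. In that case each band is an extra edge joining two black regions of $D_-$. These edges form a forest, because the black regions of $D_+$ are disks. If $N$ is the Goeritz lattice of $D_-$, then that of $D_+$ is the sublattice
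\[
N'=\{x\in N:\ell_e(x)=0\text{ for all }e\in B\},
\]
which has corank $|B|$.

\begin{proposition}\label{prop:bands}
For every 2-knot $\xi$ there are integers $a,b\ge0$ and an admissible banded diagram with $a+b$ oriented bands, such that $D_-$ and $D_+$ represent unlinks with $a+1$ and $b+1$ components and:
\begin{enumerate}
\item $\coker\Phi_B\cong\Z^{2^b-1}\oplus\Z/n(\xi)$;
\item $\coker(N\to N^*)\cong\Z^a$ and $\coker(N'\to N'^*)\cong\Z^b$, while $\coker(N\to N'^*)$ and $H_1(\Sigma(\xi))$ are finite groups of the same order.
\end{enumerate}
\end{proposition}

Now fix a subring $R\subset\mathbb Q$ and an elliptic curve $\EE$ over $R$, that is, one with good reduction at every prime of $R$. To a lattice $N$ we attach a line bundle $\cL_N$ on $A_N=N\otimes\EE\cong\EE^{\operatorname{rank}N}$, and we put $\cH(N)=H^*(A_N,\cL_N)$. A sublattice $N'$ gives a restriction map $\cH(N)\to\cH(N')$.

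\begin{proposition}\label{prop:ss}
For an admissible banded diagram there are spectral sequences
\[
\rKh(D_-)\otimes R\Rightarrow\cH(N),\qquad\rKh(D_+)\otimes R\Rightarrow\cH(N'),
\]
starting at $E_2$, whose filtration degree is the number of 1-resolutions. There is a morphism between them which is $\pm\Phi_B$ on $E_2$ and is the restriction map on the abutments.
\end{proposition}

\begin{proposition}\label{prop:lattice}
Let $N'\subset N$ be a sublattice of corank $a+b$. Suppose that $\coker(N\to N^*)\cong\Z^a$, that $\coker(N'\to N'^*)\cong\Z^b$, and that $\coker(N\to N'^*)$ has finite order $d$. Then the cokernel of $\cH(N)\to\cH(N')$ is isomorphic to $R^{2^b-1}\oplus R/dR$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the banded diagram of Proposition \ref{prop:bands}, and let $d=|H_1(\Sigma(\xi))|$. The groups $\rKh(D_\pm)$ lie in homological degree $0$. The bands are oriented, so $D_-$ and $D_+$ have the same number of negative crossings. Hence both $E_2$ pages in Proposition \ref{prop:ss} are concentrated in one and the same filtration degree. The spectral sequences collapse, there are no extension problems, and $\pm\Phi_B\otimes R$ is identified with the restriction map. Comparing cokernels gives
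\[
n(\xi)R=dR .
\]
The curve $y^2=x^3-x$ is elliptic over $\Z[\frac12]$, and $y^2+y=x^3$ is elliptic over $\Z[\frac13]$. Thus $n(\xi)/d$ is a unit in both rings, and $n(\xi)=d$.

Finally, $\Sigma(\xi)$ has $b_1=0$ and Euler characteristic $2$, so $b_2=0$. Therefore $H^2(\Sigma(\xi);\Z)\cong\operatorname{Ext}(H_1(\Sigma(\xi)),\Z)$ has order $d$, and this group acts simply transitively on the $\mathrm{spin}^c$ structures.
\end{proof}

\begin{remark}
Under mirror symmetry for the torus \cite{PZ}, the sequences of sheaves we use correspond to surgery triangles. One may therefore think of $\cH$ as an algebraic counterpart of plane Floer homology. We neither prove nor use a comparison between the two.
\end{remark}

\subsection{Outline of paper}

Section \ref{s:bundles} defines $\cH$ and proves Proposition \ref{prop:lattice}. Section \ref{s:ss} constructs the spectral sequence and proves Proposition \ref{prop:ss}. Section \ref{s:bands} contains the topology, namely Proposition \ref{prop:bands}.

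\section{Line bundles on powers of an elliptic curve}\label{s:bundles}

In this section we set up the groups $\cH(N)$ and compute the one map between them that we need. For a free abelian group $W$, write $\Lambda_R^*W=\Lambda^*W\otimes R$.

\subsection{Definition of $\cH$}

Let $o$ be the zero section of $\EE$. Recall that $H^0(\EE,\cO)=R$ and that $H^1(\EE,\cO)$ is free of rank one; fix a generator $\zeta$. The cohomology of $\cO(o)$ is $R$, in degree $0$, and that of $\cO(-o)$ is $R$, in degree $1$.

Each $\ell\in N^*$ defines a homomorphism $\ell\colon A_N\to\EE$. By the K\"unneth formula, $\ell\mapsto\ell^*\zeta$ is additive and induces an isomorphism, natural in $N$,
\begin{equation}\label{eq:exterior}
\Lambda_R^*N^*\cong H^*(A_N,\cO).
\end{equation}
Any symmetric form can be written as $G=\sum_i\eta_i\,\ell_i\otimes\ell_i$ with $\ell_i\in N^*$ and $\eta_i=\pm1$. We set
\[
\cL_N=\bigotimes_i\ell_i^*\cO(\eta_i\,o).
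\]

\begin{lemma}\label{lem:cube}
Up to isomorphism, $\cL_N$ depends only on $G$.
\end{lemma}

\begin{proof}
Put $q(\ell)=\ell^*\cO(o)\in\Pic(A_N)$, so that $q(0)=0$ and $q(-\ell)=q(\ell)$. The theorem of the cube \cite[\S6, Corollary 2]{Mum} says that
\[
\beta(\ell,m)=q(\ell+m)-q(\ell)-q(m)
\]
is bilinear. It suffices to know this over $\overline{\mathbb Q}$: since $A_N$ is regular and its closed fibers are principal prime divisors, $\Pic(A_N)$ injects into the Picard group of the geometric generic fiber. Now $\beta(\ell,\ell)=-\beta(\ell,-\ell)=2q(\ell)$. For a basis $x_i$ of $N^*$ it follows that
\[
q\Bigl(\sum_i m_ix_i\Bigr)=\sum_i m_i^2\,q(x_i)+\sum_{i<j}m_im_j\,\beta(x_i,x_j).
\]
So $q(\ell)$ is a linear function of the matrix of $\ell\otimes\ell$.
\end{proof}

Isomorphisms between line bundles on $A_N$ are unique up to units of $R$. A homomorphism $N'\to N$ preserving the forms therefore induces a graded map $\cH(N)\to\cH(N')$, well defined and functorial up to units. The line bundle of an orthogonal sum is the exterior tensor product, so the K\"unneth formula applies to orthogonal sums. If $G=0$, then $\cH(N)=\Lambda_R^*N^*$ by \eqref{eq:exterior}.

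\subsection{Restriction maps}

\begin{lemma}\label{lem:lagrangian}
Let $M$ be a unimodular lattice of rank $2b$, and let $P\subset M$ be a primitive sublattice of rank $b$ on which the form vanishes. Then restriction maps $\cH(M)$ isomorphically onto $\Lambda^b_RP^*\subset\cH(P)$.
\end{lemma}

\begin{proof}
First let $M_0=\langle1\rangle\oplus\langle-1\rangle$, with $P_0$ the diagonal. The restriction map is the cup product
\[
H^0(\EE,\cO(o))\otimes H^1(\EE,\cO(-o))\to H^1(\EE,\cO).
\]
It is an isomorphism, by the long exact sequence of $0\to\cO(-o)\to\cO\to\cO_o\to0$.

By the K\"unneth formula, the lemma holds for $(M,P)$ if and only if it holds for $(M\oplus M_0,P\oplus P_0)$. So we may assume that $M$ has a vector of odd square. The form pairs $P$ perfectly with $M/P$, and $x\mapsto G(x,x)\bmod2$ is a nonzero linear function on $M/P$. Choose $q_1,\dots,q_b\in M$ of odd square which give a basis of $M/P$, and let $p_1,\dots,p_b$ be the dual basis of $P$. Adding elements of $P$ to the $q_i$ changes their Gram matrix by an arbitrary symmetric matrix with even diagonal. We can thus arrange that $G(q_i,q_j)=\delta_{ij}$. The vectors $q_i$ and $p_i-q_i$ then form an orthogonal basis, with squares $1$ and $-1$. Hence $(M,P)\cong(M_0,P_0)^{\oplus b}$, and the K\"unneth formula finishes the proof.
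\end{proof}

\begin{lemma}\label{lem:unimodular}
If $Q$ is unimodular, then $\cH(Q)$ is free of rank one.
\end{lemma}

\begin{proof}
Lemma \ref{lem:lagrangian}, applied to the diagonal, gives $\cH(Q\oplus-Q)\cong R$. The K\"unneth formula embeds $\cH(Q)\otimes\cH(-Q)$ in this module with torsion cokernel. Both factors are finitely generated over the principal ideal domain $R$, so they have rank one and no torsion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
If the form of a lattice has free cokernel, then any complement to its radical is unimodular. So $N'=Q\oplus K'$, with $Q$ unimodular and $K'$ the radical, of rank $b$. Being unimodular, $Q$ also splits off $N$, and we get an orthogonal decomposition
\[
N=Q\oplus M\oplus K,\qquad K'\subset M\oplus K .
\]
Here $K$ is the radical of $N$, of rank $a$, and $M$ is unimodular. Counting ranks shows that $M$ has rank $2b$.

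Let $\pi\colon K'\to M$ be the projection. Its image is isotropic. The cokernel of $N\to N'^*$ is the cokernel of $\pi^*\colon M^*\to K'^*$, which is therefore finite of order $d$. So $\pi$ is injective, and $\pi(K')$ has index $d$ in a primitive isotropic sublattice $P$ of rank $b$.

By Lemma \ref{lem:unimodular} and the K\"unneth formula,
\[
\cH(N)=\cH(Q\oplus M)\otimes\Lambda_R^*K^*,\qquad\cH(N')=\cH(Q)\otimes\Lambda_R^*K'^*\cong R^{2^b}.
\]
The lowest-degree part of $\cH(N)$ is spanned by the pullback $\vartheta$ of a generator of $\cH(Q\oplus M)\cong R$. The composite $N'\to N\to Q\oplus M$ factors as
\[
Q\oplus K'\longrightarrow Q\oplus P\longrightarrow Q\oplus M .
\]
By Lemma \ref{lem:lagrangian}, pullback along the second map takes a generator to a generator of $\cH(Q)\otimes\Lambda_R^bP^*$. By \eqref{eq:exterior}, pullback along the first acts on this module by the determinant of $K'\to P$, which is $\pm d$. Hence $\vartheta$ restricts to $d$ times a generator of the highest-degree part of $\cH(N')$. Classes of higher degree than $\vartheta$ must restrict to zero.
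\end{proof}

\section{Spectral sequence from odd Khovanov homology to $\cH$}\label{s:ss}

Let $D$ be a connected diagram with Tait graph $\Gamma$ and Goeritz lattice $N$, and write $A=A_N$. We resolve $\cL_N$ by a cube of Koszul complexes and show that the cohomology of this cube is $\widetilde{\mathcal C}(D)\otimes R$.

\subsection{Resolutions and the Tait graph}

The following description of the odd cube is close to those of Bloom \cite{Blo} and Dancso and Licata \cite{DL}. For a set $S$ of edges, let $D_S$ be the resolution which joins the black corners exactly at the crossings in $S$. Its black part retracts onto the spanning subgraph $\Gamma_S$ with edge set $S$. Consider the free abelian groups
\[
C_S=\widetilde H_0(\Gamma_S)=N^*/\langle\ell_e:e\in S\rangle,\qquad Z_S=H_1(\Gamma_S)\subset\Z^S .
\]
For $e\in S$, let $e^*\in Z_S^*$ be the coefficient of $e$. Send each circle of $D_S$ to the black and the white region that it borders. The Mayer--Vietoris sequence of $S^2$ and Alexander duality then give
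\[
V_\circ(D_S)\cong\widetilde H_0(\text{black})\oplus\widetilde H_0(\text{white})\cong C_S\oplus Z_S^*=:W_S .
\]
Here the difference of the white regions to the left and right of an edge $e\in S$ corresponds to $e^*$. For $e\notin S$ and $S'=S\cup\{e\}$ there are two cases.
\begin{enumerate}[label=(\roman*)]
\item\label{bridge} The edge $e$ joins two components of $\Gamma_S$. Then $Z_{S'}=Z_S$. Passing from $D_S$ to $D_{S'}$ merges two circles whose difference is $\pm\ell_e$, and induces the quotient map $W_S\to W_S/\ell_e=W_{S'}$.
\item\label{cycle} The edge $e$ closes a cycle. Then $C_{S'}=C_S$. Passing from $D_{S'}$ to $D_S$ merges two circles whose difference is $\pm e^*$, and induces the quotient map $W_{S'}\to W_{S'}/e^*=W_S$.
\end{enumerate}
In the opposite directions we have splits. The cube runs from $S$ to $S'$ if $\eta(e)=-1$, and from $S'$ to $S$ if $\eta(e)=+1$. We choose the arrow at $e$ so that every split at $e$ is left multiplication by $e^*$ if $\eta(e)=-1$, and by $\ell_e$ if $\eta(e)=+1$. This determines the arrow from the orientation of $e$ by a fixed local rule.

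\subsection{Koszul complexes}

Let $\cK=[\cO(-o)\to\cO]$, in degrees $-1$ and $0$, be the Koszul resolution of $\cO_o$. In the derived category of $\EE$ there are exact triangles
\begin{equation}\label{eq:triangles}
\cO(-o)\to\cO\xrightarrow{\ r\ }\cK\to\cO(-o)[1],\qquad\cO\to\cO(o)\to\cK\xrightarrow{\ g\ }\cO[1].
\end{equation}
The map $r$ is the inclusion. The map $g$ is the projection of $[\cO\to\cO(o)]$ onto its first term, where this complex is identified with $\cK$ by an isomorphism $\cO(o)|_o\cong\cO_o$. Since $H^1(\EE,\cO(o))=0$, the class $g\circ r$ generates $H^1(\EE,\cO)$. We choose the isomorphism so that $g\circ r=\zeta$.

Let $t$ be a formal coordinate on $\EE$ at $o$. Then $\cK|_o$ is the exterior algebra on the class of $t$, with zero differential, and $g|_o$ sends this class to a unit. We rescale $t$ so that the unit is $1$.

For a set $S$ of edges, define a Koszul complex and its hypercohomology algebra by
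\[
\cK_S=\bigotimes_{e\in S}\ell_e^*\cK,\qquad\bH_S=\mathbb H^*(A,\cK_S).
\]
For $S'=S\cup\{e\}$ we write $\cK_{S'}=\ell_e^*\cK\otimes\cK_S$. Then $r$ and $g$ induce maps $r_e\colon\bH_S\to\bH_{S'}$ and $g_e\colon\bH_{S'}\to\bH_S$, both linear over $H^*(A,\cO)$ acting on the right. The restriction of $\cK_S$ to the origin is $\Lambda_R^*\Z^S$ with zero differential. There $r_e$ is the inclusion and $g_e$ is left contraction with $e^*$.

\begin{lemma}\label{lem:koszul}
There are isomorphisms $\bH_S\cong\Lambda_R^*(Z_S\oplus C_S)$ under which $r_e$ is induced by the natural maps $Z_S\to Z_{S'}$ and $C_S\to C_{S'}$. In case \ref{bridge}, $r_e$ is onto and $g_e(r_ey)=\ell_e\wedge y$. In case \ref{cycle}, $g_e$ is left contraction with $e^*$.
\end{lemma}

\begin{proof}
The $\ell_e$ with $e\in S$ span a direct summand $I_S$ of $N^*$. Put $\bar A_S=I_S^*\otimes\EE$. Then $A\cong\bar A_S\times(C_S^*\otimes\EE)$, and $\cK_S$ is the pullback of a Koszul complex $\bar\cK_S$ on $\bar A_S$.

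Choose a maximal forest $T\subset S$. The maps $\ell_e$ with $e\in T$ identify $\bar A_S$ with $\EE^T$, so $\bar\cK_S$ is exact away from the origin. Its hypercohomology is therefore the cohomology of its completion there. This completion is the Koszul complex of the elements $t_e=\ell_e^*t$, $e\in S$, over the ring $R[[t_e:e\in T]]$.

For $f\in S\setminus T$, write $\ell_f=\sum_{e\in T}m_{fe}\ell_e$. The group law of $\EE$ is additive to first order, so $t_f=\sum_{e\in T}\tilde m_{fe}t_e$ for power series $\tilde m_{fe}$ with constant terms $m_{fe}$. Replace each Koszul generator $f$ by the cycle $z_f=f-\sum_e\tilde m_{fe}\,e$. The complex becomes the tensor product of the exterior algebra on the $z_f$ with the Koszul resolution of $R$. At the origin the $z_f$ become the basis $f-\sum_em_{fe}\,e$ of $Z_S$. Thus
\begin{equation}\label{eq:origin}
\text{restriction to the origin identifies }\ \mathbb H^*(\bar A_S,\bar\cK_S)\ \text{ with }\ \Lambda_R^*Z_S\subset\Lambda_R^*\Z^S ,
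\end{equation}
a statement that does not involve $T$.

Next, the algebra map $\Lambda_R^*N^*=H^*(A,\cO)\to\bH_S$ kills $\ell_e$ for $e\in S$, because $\mathbb H^1(\EE,\cK)=0$. It therefore factors through $\Lambda_R^*C_S$. Multiplying this map with the pullback of \eqref{eq:origin} gives a map $\Lambda_R^*(Z_S\oplus C_S)\to\bH_S$, which is an isomorphism by the K\"unneth formula.

The map $r_e$ is linear over $H^*(A,\cO)$ and is compatible with the projection $\bar A_{S'}\to\bar A_S$, so its formula can be read off at the origin using \eqref{eq:origin}. The same applies to $g_e$ in case \ref{cycle}, where $\bar A_{S'}=\bar A_S$. In case \ref{bridge}, the formula for $g_e$ is the identity $g\circ r=\zeta$.
\end{proof}

We now compare $r_e$ and $g_e$ with merges and splits. A generator $\omega_S$ of the top exterior power of $Z_S$ will play the role that homology orientations play in \cite{Dae,Sca}. Let $C_S$ act on $\Lambda_R^*(Z_S\oplus C_S)$ by right multiplication, and let $Z_S^*$ act by right contraction. This makes $\bH_S$ a free right $\Lambda_R^*W_S$-module on $\omega_S$. We identify
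\begin{equation}\label{eq:hodge}
\Lambda_R^*V_\circ(D_S)=\Lambda_R^*W_S\cong\bH_S,\qquad x\mapsto\omega_S\cdot x .
\end{equation}

In each of the cases \ref{bridge} and \ref{cycle}, one of $W_S$ and $W_{S'}$ is a quotient of the other. The merge and the split are right linear over the exterior algebra of the larger group. By Lemma \ref{lem:koszul}, so are $r_e$ and $g_e$. It is therefore enough to evaluate them on generators. Let $k=\operatorname{rank}Z_S$. In case \ref{bridge}, taking $\omega_{S'}=\omega_S$, we find
\begin{equation}\label{eq:signs1}
r_e(\omega_S)=\omega_{S'},\qquad g_e(\omega_{S'})=(-1)^k\,\omega_S\cdot\ell_e .
\end{equation}
In case \ref{cycle}, take $\omega_{S'}=\omega_S\wedge z$ for a cycle $z$ with $e^*(z)=\pm1$. Then
\begin{equation}\label{eq:signs2}
r_e(\omega_S)=e^*(z)\;\omega_{S'}\cdot e^*,\qquad g_e(\omega_{S'})=(-1)^ke^*(z)\;\omega_S .
\end{equation}
Other choices of generators change only the signs. So under \eqref{eq:hodge}, each $r_e$ and each $g_e$ is the corresponding merge or split, multiplied by a sign.

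\subsection{The filtered complex}

Put $\cM_{-1}=\Cone(r)[-1]$ and $\cM_{+1}=\Cone(g)[-1]$, using the chain maps specified after \eqref{eq:triangles}. Then $\cM_{\pm1}$ is a bounded complex of vector bundles quasi-isomorphic to $\cO(\pm o)$. Filter each cone by placing the source of the map in degree $0$ and the target in degree $1$. Order the crossings of $D$ and set
\[
\cM(D)=\bigotimes_e\ell_e^*\cM_{\eta(e)}.
\]
This is a filtered complex quasi-isomorphic to $\cL_N$, so its hypercohomology spectral sequence converges to $\cH(N)$.

The associated graded complex has a summand $\cK_S[-j]$ for each $S$, where $j$ is the number of $e\in S$ with $\eta(e)=-1$. The filtration degree of this summand is the number of 1-resolutions in $D_S$. Record the shift by one odd symbol $\theta_e$ for each such $e$, written on the left. Then $E_1=\bigoplus_S\bH_S$, with
\begin{equation}\label{eq:d1}
d_1=\sum_{\eta(e)=-1}\theta_e\,r_e+\sum_{\eta(f)=+1}g_f ,
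\end{equation}
where $g_f$ acquires the sign $(-1)^j$ in passing the symbols $\theta$. In particular, on a face with one crossing of each kind, the four signs in \eqref{eq:d1} have product $-1$.

\begin{lemma}\label{lem:E1}
Under \eqref{eq:hodge}, $(E_1,d_1)$ is the complex $\widetilde{\mathcal C}(D)\otimes R$ for some sign assignment.
\end{lemma}

\begin{proof}
We have seen that each component of $d_1$ is the correct merge or split times a sign. Every face anticommutes because $d_1^2=0$. Only the condition on ladybug faces remains.

The chord at a crossing with $\eta=-1$ lies in a white region, along the edge of $\Gamma$. The chord at a crossing with $\eta=+1$ lies in a black region, across the edge. The chords of a ladybug are on opposite sides of their circle, so its crossings $e,f$ have $\eta(e)=-1$ and $\eta(f)=+1$. The face has the form
\[
\begin{tikzcd}
\bH_{S\cup\{f\}}\arrow[r,"r_e"]\arrow[d,"g_f"']&\bH_{S\cup\{e,f\}}\arrow[d,"g_f"]\\
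\bH_S\arrow[r,"r_e"]&\bH_{S\cup\{e\}}
\end{tikzcd}
\]
and each path is a split followed by a merge. Hence $e$ and $f$ join the same two components of $\Gamma_S$, and $\ell_e=\kappa\,\ell_f$ in $C_S$ for some $\kappa=\pm1$.

The chord at $f$ cuts the circle into two arcs, one on the side of the head of $f$ and one on the side of its tail. The sign $\kappa$ records on which of them $e$ begins. The chords are oriented from $e$ and $f$ by a fixed rule, so the two values of $\kappa$ correspond to the configurations X and Y in a way that is the same for all faces.

The product of the four signs does not depend on the generators $\omega$. Use $\omega_S$ at $S$, $S\cup\{e\}$ and $S\cup\{f\}$. At $S\cup\{e,f\}$ use $\omega_S\wedge z$, where $z$ is a cycle of the form $e-\kappa f+(\text{edges of }S)$. By \eqref{eq:signs1} and \eqref{eq:signs2}, both horizontal maps have sign $+1$, the left map has sign $(-1)^k$, and the right map has sign $-(-1)^k\kappa$. Together with the factor $-1$ from \eqref{eq:d1}, the product is $\kappa$. This is the required condition, for one of the two types.
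\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ss}]
Form a diagram $D$ by replacing each band with a crossing whose 0-resolution is the one in $D_-$. The bands lie in white regions, so these crossings have $\eta=-1$, and $D$ has the same black regions as $D_-$. In particular $\cM(D)$ and $\cM(D_-)$ are complexes on the same scheme $A_N$. Order the crossings of $D$ with those in $B$ first.

For $B'\subset B$, filter $\cK_{B'}\otimes\cM(D_-)$ through its second factor. By \eqref{eq:d1}, its $E_1$ page is the face of the cube of $D$ on which the 1-resolved bands are those in $B'$, up to an overall sign of the differential. By Lemma \ref{lem:E1}, this face is the reduced complex, over $R$, of the diagram obtained by surgery on $B'$. For $e\in B\setminus B'$ the inclusion
\[
\cK_{B'}\otimes\cM(D_-)\longrightarrow\cK_{B'\cup\{e\}}\otimes\cM(D_-)
\]
is filtered. Up to an overall sign, it induces on $E_1$ the part of \eqref{eq:d1} joining the two faces. By \ref{K3}, that is the map of the saddle at $e$. Composing these inclusions, we see that
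\[
\cM(D_-)\longrightarrow\cK_B\otimes\cM(D_-)
\]
induces $\pm\Phi_B\colon\rKh(D_-)\otimes R\to\rKh(D_+)\otimes R$ on $E_2$.

Since $B$ is a forest, the $\ell_e$ with $e\in B$ are part of a basis of $N^*$. Hence $\cK_B$ is a resolution of $\cO_{A_{N'}}$, and the map on abutments is the restriction $\cH(N)\to\cH(N')$.
\end{proof}

\section{Banded diagrams}\label{s:bands}

It remains to prove Proposition \ref{prop:bands}. We construct the diagram and prove part (1) in Subsection \ref{ss:movie}, and prove part (2) in Subsection \ref{ss:colorings}.

\subsection{A movie for the disk}\label{ss:movie}

We use the standard normal form for surfaces \cite{KSS}. After an isotopy rel boundary, all minima of the height function on $\xi^*$ lie at the bottom, all maxima lie at the top, and all saddles lie on one level, where they are given by disjoint bands. Shrink the bands until they are flat in the projection. Then $\xi^*$ has a movie
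\begin{equation}\label{eq:movie}
\emptyset\xrightarrow{\ a+1\text{ births}\ }\cU_{a+1}\rightsquigarrow D_-\xrightarrow{\ B\ }D_+\rightsquigarrow\cU_{b+1}\xrightarrow{\ b\text{ deaths}\ }\cU_1 ,
\end{equation}
in which the wavy arrows are sequences of Reidemeister moves and planar isotopies. An orientation of $\xi^*$ orients the bands, and $\chi(\xi^*)=1$ gives $|B|=a+b$.

We may isotope the link together with its bands, since this changes only the wavy arrows. First make the projection of $D_-\cup B$ connected by Reidemeister II moves. Then, at each band, pull out a finger from a nearby strand and pass it over the band. Do this so that the finger encloses the band and crosses the four strands leaving it. The checkerboard coloring is reversed inside the finger and unchanged outside. Using one or two fingers at each band, we can thus place every band in a white region. The four strands at each band are now joined by a finger, so both $D_-$ and $D_+$ are connected. Hence $(D_-,B)$ is admissible.

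By Theorem \ref{thm:MW}, the movie \eqref{eq:movie} computes $n(\xi)$. The class $1$ lies in the reduced complex of $\emptyset$, so we may work with reduced homology throughout. By \ref{K2}, the wavy arrows are bigraded isomorphisms which identify $\Phi_B$ with a map
\[
\Lambda^*\Z^a\to\Lambda^*\Z^b .
\]
It has quantum degree $-(a+b)$, so it sends $\Lambda^k$ to $\Lambda^{k+b}$ and vanishes for $k>0$. By \ref{K1}, the births send $1$ to $\pm1\in\Lambda^0\Z^a$, and the deaths send a generator of $\Lambda^b\Z^b$ to $\pm1$. The image of $\Phi_B$ is therefore $n(\xi)\cdot\Lambda^b\Z^b$, which proves part (1).

\subsection{Topology of branched double covers}\label{ss:colorings}

Part (2) follows from the classical relation between Fox colorings and the Goeritz form, which we recall. Let $\T=\R/\Z$. A \emph{coloring} of $D_-$ labels its arcs by elements of $\T$, so that at each crossing twice the upper label is the sum of the two lower ones. Equivalently, it is a homomorphism from the link group to $\T\rtimes\{\pm1\}$ taking meridians to reflections.

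The group of $\xi$ is the quotient of the group of $D_-$ which identifies the meridians at the two ends of each band. Its quotient by the squares of meridians is $\pi_1(\Sigma(\xi))\rtimes\Z/2$. The deck transformation acts on $H_1(\Sigma(\xi))$ by $-1$, by a transfer argument. Consequently
\[
\Hom(H_1(\Sigma(\xi)),\T)\cong\{\text{colorings that agree at the ends of each band}\}/\text{constants}.
\]
A coloring with values in $\{0,\frac12\}$ is constant on each link component. If it agrees at the ends of each band, it is constant, because $\xi$ is connected. So $\Hom(H_1(\Sigma(\xi)),\Z/2)=0$, and $H_1(\Sigma(\xi))$ is finite.

Given a coloring, we can assign $x_u\in\T$ to each black region $u$ and $y_w\in\T$ to each white region $w$, so that a strand between $u$ and $w$ has label $x_u+y_w$. This is possible because the alternating sum of the four labels around each crossing is zero. The pair $(x,y)$ is unique up to $(x+c,y-c)$ with $c$ constant.

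Conversely, a pair $(x,y)$ defines a coloring exactly when the two halves of each overpass receive the same label. This says that $y$ changes by $\pm\eta(e)\ell_e(x)$ across each edge $e$ of the Tait graph, with a sign that is the same for all $e$. Such a $y$ exists exactly when these changes sum to zero around each black region, that is, when $Gx=0$. It is then unique up to a constant. A band $e\in B$ lies in one white region, so the labels at its ends agree exactly when $\ell_e(x)=0$. Therefore
\[
\Hom(H_1(\Sigma(\xi)),\T)\cong\{x\in N\otimes\T:\ Gx=0,\ \ell_e(x)=0\text{ for }e\in B\}.
\]
The right side is the character group of $N^*/(GN+\langle\ell_e:e\in B\rangle)=\coker(N\to N'^*)$. This cokernel thus has the same order as $H_1(\Sigma(\xi))$.

Without bands, the same argument gives Goeritz's theorem: the cokernel of the Goeritz form of a connected diagram is the first homology of the branched double cover of the link. For $D_-$ and $D_+$ these covers are $\#^a(S^1\times S^2)$ and $\#^b(S^1\times S^2)$, so the cokernels are $\Z^a$ and $\Z^b$. This completes the proof of Proposition \ref{prop:bands}. \qed

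\end{document}
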